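# Motivic Chern classes and K-equivalence in positive characteristic

Claude

*Autonomous unpublished manuscript*

Over the complex numbers, Chern classes can be cut and pasted. MacPherson [17] attached a Chern class to every variety, additively over decompositions into locally closed pieces. Brasselet, Schürmann and Yokura [8] refined it to the motivic Chern class, which also contains the Todd class and the L-class of a smooth variety. The known constructions use Hodge theory, generic smoothness, or control of birational maps by blow-ups with smooth centers. In positive characteristic the existence of such additive classes has been an open problem.

Here we construct them from the bare existence of smooth birational models, in a bounded range of dimensions. The bound matters, because resolution of singularities has recently been announced in characteristics that are large compared with the dimension [18]. We then prove a change of variables formula, also within a bounded range of dimensions. It shows that birational Calabi–Yau varieties in large characteristic have the same Hodge numbers. In dimensions at most 11, it determines exactly which Chern numbers are preserved by K-equivalence.

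## Contents

1. Statements
2. Correspondences over a base
3. Resolving a complex point by point
4. The motive of a variety over a base
5. Motivic Chern classes
6. Jets of bounded order
7. K-equivalence and Chern numbers

## 1. Statements

Throughout, $k$ is a perfect field. Schemes are quasi-projective over $k$ unless they are spectra of fields or base changes to such, and varieties are integral. We use the following hypothesis.

**R(d).** *Every projective variety over $k$ of dimension at most $d$ receives a birational morphism from a smooth projective variety.*

Nothing is required of the exceptional locus. The morphism need not be a composite of smooth blow-ups, or an isomorphism over the smooth locus.

By Cossart and Piltant [11], R(3) holds in every characteristic. Perry and Schreieder [18] state that R($d$) holds whenever the characteristic exceeds a constant depending only on $d$. Their note sketches the proof and defers the details. They also report an anonymous formalized proof of resolution in every positive characteristic, which we have not examined. We therefore display the hypothesis in each theorem. "In large characteristic" always refers to the theorem of [18].

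For a scheme $S$, let $K_0^{\le d}(\mathrm{Var}/S)$ be the abelian group generated by isomorphism classes of $S$-schemes of dimension at most $d$, modulo the relations $[V]=[V']+[V-V']$ for $V'$ closed in $V$. Let $G_0(S)$ be the Grothendieck group of coherent sheaves.

The first main result (Theorem 5.2) is that R($d$) implies the existence of the motivic Chern class
$$mC_S:K_0^{\le d}(\mathrm{Var}/S)\to G_0(S)[y].$$
It commutes with proper pushforward, and takes a smooth variety $S$ of dimension at most $d$ to $\sum_i[\Omega^i_S]y^i$. A specialization gives Chern–Schwartz–MacPherson classes in $CH_*(S)\otimes\mathbf Q$.

In characteristic zero, [8] gives three constructions of $mC$: by mixed Hodge modules, by the Du Bois complex, and by Bittner's presentation of the Grothendieck group [6]. That presentation and Aluffi's construction of Chern classes [2] use weak factorization. The extension criterion of Guillén and Navarro Aznar [16] uses Hironaka's theorems on smooth blow-ups. Hypothesis R($d$) does not provide these tools.

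Two smooth projective varieties $X$ and $Y$ are *K-equivalent* if there are birational morphisms $f:Z\to X$ and $g:Z\to Y$, with $Z$ smooth and projective, whose Jacobian divisors $K_{Z/X}$ and $K_{Z/Y}$ coincide. Under R($n$), the negativity lemma shows that birational smooth projective $n$-folds with nef canonical bundles are K-equivalent. This includes birational Calabi–Yau varieties.

The second main result (Theorem 7.1) concerns K-equivalent $n$-folds and assumes R($n(2n+1)$). They have the same Hodge numbers and the same numbers $\chi(\Omega^i\otimes K^{\otimes j})$, and their total Chern classes come from a single rational class on $Z$. If they are K-equivalent over a projective base, the higher direct images of their sheaves $\Omega^i$ are isomorphic.

In characteristic zero, results of this kind go back to Batyrev [5], Kontsevich, Denef and Loeser [13], and Aluffi [1]. The closest work in positive characteristic is that of Annala, Satriano and Sundbo [3]. Assuming resolution in *all* dimensions over the given field, they show that Hodge numbers factor through the Grothendieck ring, and hence agree for birational Calabi–Yau varieties. They prove the latter unconditionally in dimensions at most 4. The theorem of [18] does not supply their hypothesis in any fixed characteristic, whereas it does supply ours. The other difference is that we work over a base, which is what produces characteristic classes.

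As a consequence (Theorem 7.2), for $n\le 11$ and in large characteristic, a Chern number of $n$-folds is invariant under K-equivalence if and only if it comes from the complex elliptic genus. Over $\mathbf C$ this holds for all $n$, by Totaro [20], Borisov and Libgober [7], and Wang [21].

Apart from the hypothesis on resolution, our results fall short of the complex theory in two ways. For $n\ge 12$ we obtain invariance of the elliptic genus only modulo the discriminant. Also, our Chern–Schwartz–MacPherson classes have rational coefficients.

The method is a relative version of the descent argument of Gillet and Soulé [15]. Their simplicial resolutions involve fiber products of increasing dimension. We use instead complexes of possibly infinite sums of smooth varieties, and test exactness only on fields of transcendence degree at most $d$. No variety of larger dimension then has to be resolved.

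## 2. Correspondences over a base

Fix $S$ and $d$. Let $Y$ and $Y'$ be smooth varieties of dimension at most $d$ which are projective over $S$. Put
$$\mathrm{Corr}_S(Y,Y')=CH_{\dim Y}(Y\times_S Y').$$
Composition is given by $\beta\circ\alpha=\mathrm{pr}_*\delta^!(\alpha\times\beta)$, where $\delta^!$ is the refined Gysin map for the diagonal of the middle variety [10], [14]. Let $\mathcal C_S$ be the resulting additive category of finite formal sums, and $\mathcal C_S^{\oplus}$ the category of arbitrary formal sums. In the latter, a morphism sends each summand into finitely many summands. Graphs turn $S$-morphisms into correspondences, compatibly with composition.

We need two known actions of these correspondences.

The first is on Rost's Chow groups with coefficients [19]. For a scheme $W$ and an integer $m$, there is a complex
$$C_r(W,m)=\bigoplus_{x\in W,\ \dim\overline{\{x\}}=r}K^M_{r-m}(k(x)).$$
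It vanishes for $r<m$, and its homology $A_r(W,m)$ satisfies $A_m(W,m)=CH_m(W)$. Proper pushforward is a map of complexes. On the summand of $x$ it is the norm if the residue field extension is finite, and zero otherwise.

These groups have external products and refined Gysin maps with the same formal properties as for Chow groups [12]. Consequently, for any $S$-scheme $T$, the formula $x\mapsto \mathrm{pr}_*\delta^!(x\times\alpha)$ makes
$$Y\mapsto A_r(T\times_S Y,m)\tag{2.1}$$
an additive functor on $\mathcal C_S^\oplus$. Graphs act by proper pushforward.

The second action is due to Chatzistamatiou and Rülling [9, §§3.1–3.2], and holds over any perfect field. A relative correspondence acts $O_S$-linearly on the higher direct images of differential forms, compatibly with identities and composition. Write $\pi:Y\to S$ for the structure map. A class in $\mathrm{Corr}_S(Y,Y')$ has codimension $\dim Y'$ in $Y\times Y'$, so its action from $Y'$ to $Y$ preserves both degrees. Thus, for each $i$ and $q$,
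$$Y\mapsto R^q\pi_*\Omega^i_Y\tag{2.2}$$
is a contravariant additive functor from $\mathcal C_S$ to coherent sheaves on $S$.

## 3. Resolving a complex point by point

For a category $\mathcal A$, let $\mathbf Z\mathcal A$ be the additive category of arbitrary formal sums of objects of $\mathcal A$, with
$$\mathrm{Hom}\Big(\bigoplus_i A_i,\bigoplus_j B_j\Big)=\prod_i\bigoplus_j\mathbf Z[\mathrm{Hom}(A_i,B_j)].$$
All complexes below are chain complexes which vanish in sufficiently negative degrees.

Let $\mathcal V$ be the category of reduced schemes of dimension at most $d$ which are projective over $S$. Let $\mathcal F$ be the category of $S$-schemes $\mathrm{Spec}\,F$, where $F$ is a finitely generated field over $k$ of transcendence degree at most $d$. The assignment $V\mapsto\mathbf Z[\mathrm{Hom}_S(\mathrm{Spec}\,F,V)]$ extends to an additive functor $A\mapsto A(F)$ on $\mathbf Z\mathcal V$.

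Call a complex $A$ in $\mathbf Z\mathcal V$ *acyclic* if $A(F)$ is exact for every object of $\mathcal F$. A map of complexes is an *equivalence* if its cone is acyclic. A complex is *smooth* if its terms are sums of smooth varieties. A smooth complex gives a complex in $\mathcal C_S^\oplus$ by taking graphs.

**Lemma 3.1.** *Assume* R($d$). *Every complex $A$ in $\mathbf Z\mathcal V$ admits an equivalence $P\to A$ with $P$ smooth.*

*Proof.* We build $P$ and the map $\phi:P\to A$ in increasing degrees. Suppose that they are defined in degrees less than $j$. Then the differential
$$\partial(b,a)=(-\partial b,\ \phi b+\partial a)$$
of the cone is defined on $P_{j-1}\oplus A_j$. Let $z$ be a cycle in $(P_{j-1}\oplus A_j)(F)$. It is an integer combination of finitely many $S$-morphisms $x_i:\mathrm{Spec}\,F\to V_i$.

Choose a projective variety $Y_0$ over $k$ with function field $F$. The closure of the image of $\mathrm{Spec}\,F$ in
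$$Y_0\times(V_1\times_S V_2\times_S\cdots)$$
is projective over $S$ and has function field $F$. Resolve it by applying R($d$) to a projective closure. This gives a smooth variety $Y_z\in\mathcal V$, with function field $F$, to which all the $x_i$ extend. So $z$ extends to a morphism
$$(b_z,a_z):Y_z\to P_{j-1}\oplus A_j.$$
Morphisms from $Y_z$ are determined by their values at the generic point. Hence this extension is again a cycle.

Let $P_j$ be the sum of the $Y_z$ over all $F$, up to isomorphism, and all $z$. On $Y_z$ put $\partial=-b_z$ and $\phi=a_z$. The cycle condition says that $\partial^2=0$ and $\phi\partial=\partial\phi$. In the cone, $z$ is now the boundary of the generic point of $Y_z$. So the cone is exact in degree $j$. □

**Proposition 3.2.** *A smooth acyclic complex $P$ is contractible in $\mathcal C_S^\oplus$.*

*Proof.* We first pass from $P$ to its points. For $V\in\mathcal V$,
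$$\mathbf Z[\mathrm{Hom}_S(\mathrm{Spec}\,F,V)]=\bigoplus_{v\in V}\mathbf Z[\mathrm{Hom}_S(\mathrm{Spec}\,F,\mathrm{Spec}\,k(v))].$$
Every $\mathrm{Spec}\,k(v)$ belongs to $\mathcal F$. Thus $P(-)$ is an exact complex, bounded below, of projective presheaves of abelian groups on $\mathcal F$. Such a complex is contractible. By Yoneda's lemma, the complex with terms
$$\bigoplus_{v\in P_j}\mathrm{Spec}\,k(v)\tag{3.1}$$
is contractible in $\mathbf Z\mathcal F$.

Fix $T\in\mathcal V$ and integers $r,m$. Send an object $\mathrm{Spec}\,F$ of $\mathcal F$ to the sum of the groups $K^M_{r-m}(k(x))$, where $x$ runs over the points of $T\times_S\mathrm{Spec}\,F$ whose residue fields have transcendence degree $r$ over $k$. This is a covariant functor, if we use norms for finite extensions and zero for the others.

Applied to (3.1), it gives the complex $j\mapsto C_r(T\times_SP_j,m)$ with its pushforward differentials. That complex is therefore exact. Here the fields $k(x)$ may have transcendence degree greater than $d$. This does no harm, since any additive functor preserves the contraction of (3.1).

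It follows that the double complex $C_r(T\times_SP_j,m)$, which is bounded in $r$, has exact total complex. We obtain a spectral sequence
$$E^1_{j,r}=A_r(T\times_SP_j,m)\Longrightarrow 0,\qquad d^t:E^t_{j,r}\to E^t_{j-t,r+t-1}.$$

Now we argue as Gillet and Soulé do [15]. Suppose that correspondences $h_i:P_i\to P_{i+1}$ have been found for $i<j$, with $\partial h_i+h_{i-1}\partial=1$. By (2.1), $E^2_{i,r}=0$ for all $i<j$ and all $r$.

Consider $E^2_{j,m}$. The differentials leaving it land in columns which are zero. The differentials entering it come from rows $r<m$, which are also zero. Since the spectral sequence converges to zero, $E^2_{j,m}=0$. That is,
$$CH_m(T\times_SP_{j+1})\to CH_m(T\times_SP_j)\to CH_m(T\times_SP_{j-1})$$
is exact.

Take $T$ to be one of the varieties in the sum $P_j$, and $m=\dim T$. The restriction of $1-h_{j-1}\partial$ to $T$ is an element of the middle group killed by $\partial$. Choose a lift to the left-hand group. These lifts, for all $T$, define $h_j$. □

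## 4. The motive of a variety over a base

Let $K_0(\mathcal C_S)$ be the Grothendieck group with respect to direct sums.

**Theorem 4.1.** *Assume* R($d$). *There is a unique homomorphism*
$$K_0^{\le d}(\mathrm{Var}/S)\to K_0(\mathcal C_S)$$
*which takes $[Y]$ to $[Y]$ whenever $Y$ is a smooth variety projective over $S$.*

*Proof.* By R($d$), every reduced $S$-scheme $V$ of dimension at most $d$ has a dense open subset which is a disjoint union of open subsets of smooth varieties projective over $S$. Induction on dimension gives:

(4.1) *The class $[V]$ is an integer combination of classes of smooth varieties of dimension at most $\dim V$ which are projective over $S$.*

This proves uniqueness.

For a complex $A$ in $\mathbf Z\mathcal V$, choose $P\to A$ as in Lemma 3.1. Let $W(A)$ be $P$, viewed in the homotopy category of $\mathcal C_S^\oplus$. Given another choice $P'$, apply Lemma 3.1 to the homotopy fiber product of $P$ and $P'$ over $A$. This gives a smooth complex with equivalences to both $P$ and $P'$. Their cones are contractible by Proposition 3.2. So $W(A)$ is well defined up to isomorphism, and is unchanged by equivalences.

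A map $A\to B$ with cone $C$ gives an exact triangle
$$W(A)\to W(B)\to W(C)\to W(A)[1].$$
Indeed, choose a smooth complex $P_B$ equivalent to $B$, and apply Lemma 3.1 to the homotopy fiber product of $A$ and $P_B$ over $B$. The result $P_A$ has an equivalence to $A$ and a map to $P_B$, and the square commutes up to a given homotopy. The induced map from the cone of $P_A\to P_B$ to $C$ is an equivalence by the five lemma.

Now let $V$ be a reduced $S$-scheme of dimension at most $d$. Embed it as an open subset of some $\overline V\in\mathcal V$, with reduced complement $B$. Define
$$W(V)=W([B\to\overline V]),$$
with $\overline V$ in degree 0. On a field $F$, this two-term complex has homology $\mathbf Z[\mathrm{Hom}_S(\mathrm{Spec}\,F,V)]$ in degree 0 and no other homology. Two choices of $\overline V$ both receive maps from the closure of $V$ in their fiber product over $S$. The induced maps of two-term complexes are equivalences. So $W(V)$ is independent of the choice.

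Let $V'\subset V$ be closed, and put $B'=B\cup V'$. The cone of
$$[B\to B']\to[B\to\overline V]$$
maps to $[B'\to\overline V]$, and evaluation on fields shows that this map is an equivalence. Hence there is an exact triangle
$$W(V')\to W(V)\to W(V-V')\to W(V')[1].\tag{4.2}$$

If $Y$ is smooth and projective over $S$, then $W(Y)$ is $Y$ in degree 0. The induction which proved (4.1), combined with (4.2), shows that every $W(V)$ is isomorphic to a bounded complex in $\mathcal C_S$. For such complexes, the alternating sum of the terms in $K_0(\mathcal C_S)$ is a homotopy invariant and is additive on exact triangles [15]. This is the required homomorphism. □

## 5. Motivic Chern classes

Let $K_0^\oplus(S)$ be the Grothendieck group of coherent sheaves on $S$ with respect to direct sums. Write $\langle E\rangle$ for the class of a sheaf in this group.

**Theorem 5.1.** *Assume* R($d$). *There is a unique homomorphism*
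$$H_S:K_0^{\le d}(\mathrm{Var}/S)\to K_0^\oplus(S)[u,v]$$
*such that $H_S[Y]=\sum_{i,q}\langle R^q\pi_*\Omega^i_Y\rangle u^iv^q$ for every projective morphism $\pi:Y\to S$ from a smooth variety. Moreover:*

(a) *$H_S[V]$ has degree at most $\dim V$ in $u$;*

(b) *$H_S[V\times\mathbf A^e]=(uv)^eH_S[V]$ if $\dim V+e\le d$.*

*Proof.* Compose the homomorphism of Theorem 4.1 with the additive functors (2.2). Uniqueness and (a) follow from (4.1).

For (b), we may take $e=1$. By (4.1) we may also take $V=Y$ smooth and projective over $S$. The Künneth formula gives $H_S[Y\times\mathbf P^1]=(1+uv)H_S[Y]$. Now subtract $H_S[Y]$. □

**Theorem 5.2.** *Assume* R($d$). *There are unique homomorphisms*
$$mC_S:K_0^{\le d}(\mathrm{Var}/S)\to G_0(S)[y],\qquad c_S:K_0^{\le d}(\mathrm{Var}/S)\to CH_*(S)\otimes\mathbf Q,$$
*defined for all $S$, which commute with proper pushforward and satisfy*
$$mC_Y[Y]=\sum_i[\Omega^i_Y]y^i,\qquad c_Y[Y]=c(TY)\cap[Y]$$
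*for every smooth variety $Y$ of dimension at most $d$.*

*Proof.* Uniqueness follows from (4.1). Define $mC_S$ by setting $u=y$ and $v=-1$ in $H_S$, and passing to $G_0(S)$. On a generator $\pi:Y\to S$ as in (4.1), it has the value $\sum_i\pi_*[\Omega^i_Y]y^i$. So it commutes with proper pushforward.

To obtain $c_S$, we use the normalization of [8]. Let $\mathrm{td}_r:G_0(S)\to CH_r(S)\otimes\mathbf Q$ be the components of the Riemann–Roch transformation [14, Ch. 18]. For $\alpha\in G_0(S)[y]$, expand
$$\sum_r(1+y)^{-r}\,\mathrm{td}_r(\alpha)\tag{5.1}$$
as a Laurent polynomial in $1+y$, and let $\kappa(\alpha)$ be its constant term. The map $\kappa$ is additive and commutes with proper pushforward.

If $Y$ is smooth with Chern roots $x_j$, and $\alpha=\sum_i[\Omega^i_Y]y^i$, then (5.1) equals
$$\prod_j\left(\frac{x_j(1+y)}{1-e^{-x_j(1+y)}}-x_jy\right)\cap[Y].$$
This is a polynomial in $y$, whose value at $y=-1$ is $\prod_j(1+x_j)\cap[Y]$. So we can take $c_S=\kappa\circ mC_S$. □

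*Remark.* In characteristic $p$, the class $c_S[V]$ is not determined by the Euler characteristics of the fibers of $V\to S$. The identity and the Frobenius morphism of $\mathbf P^1$ have the same reduced geometric fibers. Their classes are $[\mathbf P^1]+2[\mathrm{pt}]$ and $p[\mathbf P^1]+2[\mathrm{pt}]$. Thus the Grothendieck group cannot be replaced by constructible functions, as it can in MacPherson's theorem.

## 6. Jets of bounded order

The usual change of variables formula of motivic integration [13] involves jet spaces of every order, and hence varieties of unbounded dimension. We show that jets of order $2n$ suffice for our invariants. The two lemmas below are standard in that theory. We prove them in order to keep track of residue fields and dimensions.

Let $f:Z\to X$ be a birational morphism of smooth projective $n$-folds, and let $D=K_{Z/X}$. Outside $D$ the map $f$ is étale and birational. So it maps $Z-D$ isomorphically onto an open set $U$, and $f^{-1}(U)=Z-D$.

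The space $J_mX$ of $m$-jets is, Zariski locally on $X$, a product with $\mathbf A^{nm}$. For $e\le m$, let $Z_{m,e}\subset J_mZ$ be the locally closed set of jets having order exactly $e$ along $D$. Let $X_{m,e}\subset J_mX$ be its image, which is constructible.

**Lemma 6.1.** *Let $m\ge 2e$. Then $Z_{m,e}$ is the whole inverse image of $X_{m,e}$. Moreover, $X_{m,e}$ is a finite disjoint union of subvarieties $B$ whose reduced inverse images are isomorphic over $B$ to $B\times\mathbf A^e$.*

*Proof.* Let $K$ be a field over $k$, and let $\gamma\in Z(K[[t]])$ have order $e$ along $D$. In étale coordinates,
$$f(\gamma+w)=f(\gamma)+Jw+Q(w),$$
where $\det J$ has order $e$ and $Q$ has only terms of degree at least 2.

Consider an arc $\delta=f(\gamma)+t^{m+1}b$. With $w=t^{m+1-e}z$, the equation $f(\gamma+w)=\delta$ becomes
$$z+(t^eJ^{-1})\,t^{-m-1}Q(t^{m+1-e}z)=t^eJ^{-1}b.$$
The matrix $t^eJ^{-1}$ is integral, and the second term is divisible by $t^{m+1-2e}$, hence by $t$. Successive approximation gives a solution. Thus $\delta$ has a lift congruent to $\gamma$ modulo $t^{m+1-e}$.

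Since $m+1-e>e$, this lift has order $e$ along $D$. So the generic point of $\delta$ lies in $U$, and the lift is unique.

Every jet extends to an arc. It follows that every $m$-jet with the same image as $\gamma$ is congruent to $\gamma$ modulo $t^{m+1-e}$. Since $K$ is arbitrary, this proves the first assertion.

On the affine space of jets satisfying this congruence, $J_mf$ is affine-linear, with linear part $w\mapsto Jw$ modulo $t^{m+1}$. The kernel has dimension $e$, by the Smith normal form of $J$. Hence the reduced fiber through the jet of $\gamma$ is $\mathbf A^e_K$.

Finally, let $x$ be any point of $X_{m,e}$, and extend it to an arc $\delta$ over $k(x)$. Over some extension field, $\delta$ has a lift of order $e$. So its generic point lies in $U$, and the valuative criterion gives a lift over $k(x)$ itself. The reduced fiber over $x$ is therefore $\mathbf A^e_{k(x)}$. Spreading out from generic points and using noetherian induction gives the decomposition. □

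In particular, for $m\ge 2N$ the sets $X_{m,0},\dots,X_{m,N}$ are disjoint.

**Lemma 6.2.** *Let $m\ge 2N$. The complement of $X_{m,0}\cup\dots\cup X_{m,N}$ in $J_mX$ has dimension at most $n(m+1)-N-1$.*

*Proof.* Let $\xi$ be a point of the complement, and let $r$ be the transcendence degree of $k(\xi)$. Extend $\xi$ to an arc $\delta$ whose higher coefficients, in étale coordinates, are independent indeterminates over $k(\xi)$.

No nonzero local function on $X$ vanishes on $\delta$. Otherwise, specializing the indeterminates would give a nonzero power series vanishing on a whole $t$-adic ball in $k(\xi)[[t]]^n$. So the generic point of $\delta$ lies in $U$, and $\delta$ lifts to an arc of $Z$ having some finite order $e$ along $D$. By the choice of $\xi$, we have $e>N$.

For $m'\ge\max(m,2e)$, the $m'$-jet of $\delta$ lies in $X_{m',e}$, and its residue field has transcendence degree $r+n(m'-m)$. By Lemma 6.1,
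$$r+n(m'-m)\le\dim X_{m',e}\le n(m'+1)-e.$$
Hence $r\le n(m+1)-e$. □

For a Laurent polynomial in $u$ and $v$, let $\{\ \}_+$ denote the sum of the terms with nonnegative exponent of $u$. Use the same notation for Laurent polynomials in $y$.

**Proposition 6.3.** *Assume* R($n(2n+1)$). *For every morphism $X\to S$,*
$$H_S[X]=\Big\{\sum_{e=0}^n(uv)^{-e-2n^2}H_S[Z_{2n,e}]\Big\}_+.$$

*Proof.* Take $m=2n$ and $N=n$. The spaces $J_mX$ and $J_mZ$ have dimension $d=n(2n+1)$. If $M$ is the complement in Lemma 6.2, then
$$[X\times\mathbf A^{2n^2}]=[J_mX]=\sum_{e=0}^n[X_{m,e}]+[M]$$
in $K_0^{\le d}(\mathrm{Var}/S)$. Here a constructible set stands for the sum of its locally closed pieces.

Lemma 6.1 and Theorem 5.1(b) give
$$(uv)^{2n^2}H_S[X]=\sum_{e=0}^n(uv)^{-e}H_S[Z_{m,e}]+H_S[M].$$
By Lemma 6.2, $\dim M\le 2n^2-1$. By Theorem 5.1(a), after division by $(uv)^{2n^2}$ the last term has only negative powers of $u$. The polynomial $H_S[X]$ has none. □

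## 7. K-equivalence and Chern numbers

**Theorem 7.1.** *Assume* R($n(2n+1)$). *Let $f:Z\to X$ and $g:Z\to Y$ be a K-equivalence of smooth projective $n$-folds.*

(1) *Let $a:X\to S$ and $b:Y\to S$ be morphisms to a projective scheme, with $af=bg$. Then*
$$R^qa_*\Omega^i_X\cong R^qb_*\Omega^i_Y$$
*for all $i$ and $q$. In particular, $X$ and $Y$ have the same Hodge numbers.*

(2) *For all $i\geq 0$ and all integers $j$,*
$$\chi(X,\Omega^i_X\otimes K_X^{\otimes j})=\chi(Y,\Omega^i_Y\otimes K_Y^{\otimes j}).$$

(3) *There is a class $c\in CH_*(Z)\otimes\mathbf Q$ with $f_*c=c(TX)\cap[X]$ and $g_*c=c(TY)\cap[Y]$.*

*Proof.* The schemes $Z_{2n,e}$ depend only on the Jacobian divisor. So they are the same for $f$ and for $g$.

In the situation of (1), they also have the same maps to $S$. Proposition 6.3 gives $H_S[X]=H_S[Y]$. Coherent sheaves on a projective scheme satisfy the Krull–Schmidt theorem [4]. Therefore two sheaves with the same class in $K_0^\oplus(S)$ are isomorphic. This proves (1).

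Next, define
$$\sigma=\Big\{\sum_{e=0}^n(-y)^{-e-2n^2}mC_Z[Z_{2n,e}]\Big\}_+\in G_0(Z)[y].$$
Apply Proposition 6.3 to $f$ with $S=X$, and to $g$ with $S=Y$. Since $mC$ commutes with proper pushforward,
$$f_*\sigma=\sum_i[\Omega^i_X]y^i,\qquad g_*\sigma=\sum_i[\Omega^i_Y]y^i.$$
The line bundles $f^*K_X$ and $g^*K_Y$ are isomorphic. Call this bundle $L$. By the projection formula, both sides of (2) are the coefficient of $y^i$ in $\chi(Z,\sigma\otimes L^{\otimes j})$.

For (3), take $c=\kappa(\sigma)$, with $\kappa$ as in the proof of Theorem 5.2. □

A Chern number of $n$-folds means a rational polynomial of weight $n$ in the Chern classes. It can be evaluated on smooth projective $n$-folds over any field. It can also be regarded as a linear function on the complex bordism group $MU_{2n}\otimes\mathbf Q$.

The complex elliptic genus is a surjection of graded rings
$$\varphi:MU_*\otimes\mathbf Q\to\mathbf Q[x_1,x_2,x_3,x_4],$$
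with $x_i$ in complex dimension $i$. We use two results of Totaro.

First, the numbers in Theorem 7.1(2) span exactly the Chern numbers which factor through $\mathbf Q[x_1,x_2,x_3,x_4]/(\Delta)$. Here $\Delta$, the discriminant, has degree 12. This is proved in [20, §9], following Höhn.

Second, for $r\ge 5$ consider the bundles $A=O(1)\oplus O$ and $B=O\oplus O$ on $\mathbf P^{r-3}$. Let $X_r^+$ be the projective completion of $B\otimes O(-1)$ over $P(A)$. Let $X_r^-$ be the projective completion of $A\otimes O(-1)$ over $P(B)$. Then the differences $[X_r^+]-[X_r^-]$ generate the ideal $\ker\varphi$ [20, §§4–5].

**Theorem 7.2.** *Assume* R($n(2n+1)$). *The elliptic genera of K-equivalent $n$-folds over $k$ are congruent modulo $\Delta$. If $n\le 11$, a Chern number of $n$-folds is invariant under K-equivalence over $k$ if and only if it factors through the complex elliptic genus.*

*Proof.* The congruence follows from Theorem 7.1(2) and the first result just quoted. In degrees at most 11 it is an equality.

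For the converse, blow up the zero sections in $X_r^+$ and $X_r^-$. The two blow-ups are the same $\mathbf P^1$-bundle over $P(A)\times_{\mathbf P^{r-3}}P(B)$. They have the same exceptional divisor, which occurs with coefficient 1 in both Jacobian divisors. So $X_r^+$ and $X_r^-$ are K-equivalent over $k$, and they remain so after multiplication by any product of projective spaces.

All these varieties are smooth and projective over $\mathbf Z$. Their Chern numbers are therefore the same over $k$ as over $\mathbf C$. Products of projective spaces span $MU_*\otimes\mathbf Q$. Hence a Chern number invariant under K-equivalence over $k$ vanishes on the degree-$n$ part of $\ker\varphi$. □
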